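# Splitting of compact Kähler manifolds with nonpositive $k$-Ricci curvature

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

We prove a splitting theorem for compact Kähler manifolds with nonpositive $k$-Ricci curvature. From it we deduce the abundance conjecture for these manifolds, together with a description of those whose canonical bundle is not ample.

Let $(M^n,\omega)$ be a connected Kähler manifold. Following Ni [N], we write $\mathrm{Ric}_k\le0$ if
$$\sum_{i=1}^kR(v,\bar v,e_i,\bar e_i)\le 0$$
whenever $e_1,\dots,e_k$ is a unitary basis of a subspace of $T^{1,0}M$ containing $v$. For $k=1$ this says that the holomorphic sectional curvature is nonpositive, and for $k=n$ that the Ricci curvature is. Nonpositive bisectional curvature implies the condition for every $k$.

Suppose $M$ is compact. Answering a question in [N], Chu-Lee-Tam [C-L-T] showed that $K_M$ is ample if $\mathrm{Ric}_k<0$. They also showed that $K_M$ is nef if $\mathrm{Ric}_k\le0$, and big if the inequality is moreover strict at one point. This leaves the borderline case:

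*If $\mathrm{Ric}_k\le0$ and $K_M$ is not ample, must the metric have a flat factor?*

For $k=n$ the answer is no, as a Ricci-flat K3 surface shows. We show that it is yes for every other $k$. Recall that the numerical dimension $\nu$ of the nef bundle $K_M$ is the largest $j$ with $c_1(K_M)^j\cdot[\omega]^{n-j}\ne0$.

**Theorem 1.** *Let $M^n$ be a compact Kähler manifold with $\mathrm{Ric}_k\le0$ for some $1\le k\le n-1$. Then the universal cover of $M$ is holomorphically isometric to $\mathbb C^{n-\nu}\times Y$, where $Y$ has no flat de Rham factor.*

The splitting determines the complex structure as well.

**Theorem 2.** *Let $M$ be as in Theorem 1. Then $K_M$ is semiample and the Kodaira dimension $\kappa$ of $M$ equals $\nu$. Some finite unramified cover of $M$ is a flat principal bundle, with fibre a complex torus of dimension $n-\kappa$, over a projective manifold with ample canonical bundle. If $M$ is projective, the bundle can be taken to be holomorphically trivial.*

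**Corollary.** *Let $M$ be as in Theorem 1. If $\pi_1(M)$ contains no copy of $\mathbb Z^2$, or if the Euler number of $M$ is not zero, then $M$ is projective and $K_M$ is ample.*

For nonpositive bisectional curvature, a structure theorem of this type was conjectured by Yau. It was proved by Wu-Zheng [W-Z] for real analytic metrics, and by Liu [L] in general by means of the Ricci flow. For $k=1$, the positivity of $K_M$ was established by Wu-Yau [W-Y1-2], Tosatti-Yang [T-Y] and Diverio-Trapani [D-T]. The borderline case for $k=1$ was studied on projective manifolds by Heier-Lu-Wong [H-L-W] and Heier-Lu-Wong-Zheng [H-L-W-Z]. Their structure theorems either assume abundance or are stated in terms of the nef dimension. Here we assume neither projectivity, abundance nor analyticity.

Most of our work concerns the range $2\le k\le n-1$, in which we know of no earlier splitting theorem. In this range a failure of ampleness also strengthens the curvature condition itself.

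**Theorem 3.** *Let $M^n$ be a compact Kähler manifold with $\mathrm{Ric}_k\le 0$ for some $2\le k\le n-1$, and suppose $K_M$ is not ample. Then $\mathrm{Ric}\le0$. If $n-\kappa\ge k-1$, which is automatic for $k=2$, then the bisectional curvature is nonpositive.*

We close the introduction with the method. As in [W-Y1] and [T-Y], we deform the metric through a family of Monge-Ampère equations. We use the Chern-Lu formula together with Royden's averaging [Ro]. The observation that a twist by the Ricci form adapts these tools to $\mathrm{Ric}_k$ is due to [C-L-T]; see also [L-N-Z]. When $\nu<n$ the deformed metrics collapse, and we want to show that the collapsing directions become parallel.

For $k\ge2$ the Schwarz inequality loses too much to give this directly, so we deform twice. The first deformation produces at each point a direction in which the curvature inequality is an equality. If the holomorphic sectional curvature of this direction were negative somewhere, it would locally define a holomorphic totally geodesic foliation. A power of the curvature would then be a positive strictly concave function on a complete geodesic, which is impossible. From this we obtain an upper bound for the orthogonal bisectional curvature in terms of the Ricci curvature. With that bound, a second deformation with a larger twist satisfies a Schwarz inequality with no loss, and its limit gives the flat factor.

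## §1 Estimates on a family of Monge-Ampère equations

Throughout, $M$ is as in Theorem 1 and $a=(k-1)/(n-k)$. The symbol $\mathrm{Ric}$ denotes both the Ricci tensor and the Ricci form, and $H(v)=R(v,\bar v,v,\bar v)$. Covariant derivatives, norms, frames and $dV$ refer to $\omega$ unless we say otherwise.

Averaging the hypothesis over all $k$-planes containing $v$ gives
$$H(v)+a\,\mathrm{Ric}(v,\bar v)|v|^2\le0.\tag{1.1}$$
A unit vector for which equality holds will be called a *null vector*.

For a nonnegative Hermitian tensor $P=(P^{i\bar j})$ of trace one, put $\mathrm{Ric}(P)=R_{i\bar j}P^{i\bar j}$, $R(P,P)=R_{i\bar jp\bar q}P^{i\bar j}P^{p\bar q}$ and
$$D(P)=-R(P,P)-\frac a2\left(\mathrm{Ric}(P)+\mathrm{Ric}(P^2)\right).$$
If $v$ is a complex Gaussian vector with covariance $P$, the left side of (1.1) has mean $-2D(P)$. Hence $D(P)\ge0$, with equality only if every unit vector in the range of $P$ is null.

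Fix $b\ge0$ and let $c=1+b$. Suppose the class of $t\omega-\mathrm{Ric}$ is Kähler. By the theorem of Aubin [A] and Yau [Y], there is a smooth $\varphi=\varphi_t$ with
$$\omega_t=t\omega-\mathrm{Ric}+\sqrt{-1}\,\partial\bar\partial\varphi>0,\qquad \omega_t^n=e^{c\varphi}\omega^n.\tag{1.2}$$
It follows that
$$\mathrm{Ric}(\omega_t)=-b\,\mathrm{Ric}-c\,\omega_t+ct\,\omega.\tag{1.3}$$
Write $\Delta_t=g_t^{i\bar j}\partial_i\partial_{\bar j}$ and
$$\Lambda=\mathrm{tr}_{\omega_t}\omega,\qquad P^{i\bar j}=\Lambda^{-1}g_t^{i\bar j},\qquad u=\varphi-\sup\varphi .$$
We add the subscript $t$ when passing to limits. For a function or tensor $f$, let $|\nabla f|_P^2=P^{i\bar j}\langle\nabla_if,\nabla_jf\rangle$. By (1.2),
$$P^{i\bar j}u_{i\bar j}=\mathrm{Ric}(P)+n\Lambda^{-1}-t.\tag{1.4}$$

**Lemma 1.1.** *We have*
$$\Delta_t\log\Lambda\ge-\Lambda\left(R(P,P)+b\,\mathrm{Ric}(P^2)\right)+c\left(t\Lambda\,\mathrm{tr}P^2-1\right)+\Lambda|\nabla P|_P^2.\tag{1.5}$$
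*If $b=a/2$, then $w=\log\Lambda-\frac a2u$ satisfies*
$$\Delta_tw\ge\Lambda\left(D(P)+|\nabla P|^2_P\right)+\frac{ct}{n}\Lambda-C_0,\qquad C_0=c+\frac{an}2.\tag{1.6}$$

*Proof.* Choose a unitary frame in which $g_t^{i\bar j}=h_i\delta_{ij}$, and let $A=\Gamma(\omega)-\Gamma(\omega_t)$. The Chern-Lu formula [Lu] reads
$$\Delta_t\Lambda=\sum h_i^2\,\mathrm{Ric}(\omega_t)_{i\bar i}-\sum h_ih_jR_{i\bar ij\bar j}+\sum h_ih_j|A^p_{ij}|^2 .$$
We have $\nabla_ig_t^{p\bar j}=h_jA^p_{ij}$. Set $\hat A^p_{ij}=A^p_{ij}-\delta^p_j\,\partial_i\log\Lambda$. Then $\nabla_iP^{p\bar j}=\Lambda^{-1}h_j\hat A^p_{ij}$ and
$$\frac1\Lambda\sum h_ih_j|A^p_{ij}|^2-\sum h_i|\partial_i\log\Lambda|^2=\frac1\Lambda\sum h_ih_j|\hat A^p_{ij}|^2\ge\Lambda|\nabla P|_P^2,$$
since $h_j\le\Lambda$. With (1.3) this proves (1.5). Inequality (1.6) follows from (1.4), (1.5) and $\mathrm{tr}P^2\ge1/n$. ∎

The next lemma is due to [T-Y] for $k=1$ and to [C-L-T] in general. We include the short argument.

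**Lemma 1.2.** *The class of $t\omega-\mathrm{Ric}$ is Kähler for every $t>0$.*

*Proof.* Suppose the infimum $t_0$ of such $t$ is positive. Take $b=a/2$ and $t_0<t\le t_0+1$. The maximum principle applied to (1.2) gives $\varphi\le C$. At a maximum point of $w$, (1.6) gives $\Lambda\le C$. At the same point $\varphi\ge-C$, because $e^{c\varphi}\ge(n/\Lambda)^n$. Hence $\log\Lambda-\frac a2\varphi\le C$ on $M$, and $\omega_t\ge2\delta\omega$ with $\delta>0$ independent of $t$. For $t$ close to $t_0$, the Kähler form $\omega_t-\delta\omega$ contradicts the definition of $t_0$. ∎

Let $m=n-\nu$. The polynomial $V(t)=\int_M\omega_t^n$ vanishes to order exactly $m$ at $t=0$. Let $\mu_t=\omega_t^n/V(t)$, let $x_i=th_i$, and let $\sigma_j$ denote the elementary symmetric functions. Then
$$\int_M\prod_i(1+sx_i)\,d\mu_t=\frac{V((1+s)t)}{V(t)}.$$
Comparing coefficients, we get
$$\lim_{t\to0}\int_M\sigma_j(x)\,d\mu_t=\binom mj.\tag{1.7}$$

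For $t\le1$ we have $\sqrt{-1}\partial\bar\partial u_t\ge-C\omega$ and $\sup u_t=0$. Such functions form a compact subset of $L^1$ which is bounded in $W^{1,1}$; see [G-Z]. By Jensen's inequality, $\int e^{cu_t}dV\ge C^{-1}$. Hence
$$C^{-1}e^{cu_t}dV\le d\mu_t\le Ce^{cu_t}dV,\qquad e^{c\varphi_t}\le CV(t).\tag{1.8}$$
Since $\Lambda\ge ne^{-c\varphi/n}$, it follows that
$$\epsilon_t:=\max_M\Lambda_t^{-1}\to0\quad\text{as }t\to0,\quad\text{if }m\ge1.\tag{1.9}$$

**Lemma 1.3.** *Suppose $k\ge2$, $m\ge1$ and $b=a/2$. Let $\rho=e^{(1+a)u}$. As $t\to0$, each of the following tends to zero in $L^1(M)$:*
$$\rho D(P),\qquad \nabla_i(\rho P^{i\bar j}),\qquad\nabla_i(\rho P^{i\bar j}P^{p\bar q}),$$
$$\nabla_i(\rho uP^{i\bar j})-\rho P^{i\bar j}u_i,\qquad \nabla_{\bar j}(\rho P^{i\bar j}u_i)-\rho\,\mathrm{Ric}(P).$$

*Proof.* We may assume $\epsilon=\epsilon_t\le1$. Note that $\Lambda e^{cu}=e^w\rho$ and $e^w\ge\epsilon^{-1}e^{a|u|/2}$. Multiply (1.6) by $2-\epsilon^{-1/2}e^{-w/2}$, which lies in $[1,2]$, and integrate by parts against $e^{cu}dV$. This gives
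$$\int_M\rho\left(e^w\left(D(P)+|\nabla P|_P^2\right)+\tfrac12\epsilon^{-1/2}e^{w/2}|\nabla w|_P^2\right)dV\le C.$$
Since $a>0$, we conclude that
$$\int_M\rho\left(D(P)+|\nabla P|^2_P+(1+u^2)|\nabla w|^2_P\right)dV\le C\epsilon^{1/2}.\tag{1.10}$$

The form $\omega_t^{n-1}$ is closed, so $\nabla_i(e^{cu}g_t^{i\bar j})=0$. Equivalently,
$$\nabla_i(\rho P^{i\bar j})=-\rho P^{i\bar j}w_i.$$
As $\rho\le1$ and $P\le1$, the first four assertions follow from this identity and (1.10). By (1.4),
$$\nabla_{\bar j}(\rho P^{i\bar j}u_i)=\rho\left(\mathrm{Ric}(P)+n\Lambda^{-1}-t\right)-\rho P^{i\bar j}u_iw_{\bar j}.\tag{1.11}$$
Multiplying by $u$ and integrating, we find
$$\int_M\rho|\nabla u|_P^2\,dV\le C+\int_M\rho|u|\,|\nabla u|_P|\nabla w|_P\,dV .$$
By (1.10) and the Schwarz inequality, the left side is bounded. So the last term of (1.11) tends to zero in $L^1$, which proves the fifth assertion. ∎

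## §2 Proof of the splitting theorem

We need three more lemmas. The first is algebraic.

**Lemma 2.1.** *Suppose $k\ge2$. Let $T$ be a null vector at a point of $M$ and let $\eta=H(T)$.*

*(a) For all $e,\xi,\zeta\perp T$,*
$$R(T,\bar T,\xi,\bar\zeta)=-\frac{\eta}{k-1}\langle\xi,\zeta\rangle,\qquad R(T,\bar T,T,\bar e)=0,\qquad R(T,\bar e,\xi,\bar\zeta)=0.$$
*In particular, $T$ is an eigenvector of $\mathrm{Ric}$ with eigenvalue $-\eta/a$.*

*(b) If $\eta<0$, then $\mathrm{Ric}<0$ on $T^\perp$, and every null vector at this point is a multiple of $T$.*

*(c) If $\eta=0$, then at this point $\mathrm{Ric}\le0$, and for all orthonormal $v,\xi$,*
$$|H(v)|\le-(k+a)\mathrm{Ric}(v,\bar v),\qquad R(v,\bar v,\xi,\bar\xi)\le-(k+a)\mathrm{Ric}(v,\bar v).\tag{2.1}$$

*Proof.* (a) Equality in the average (1.1) forces
$$H(T)+\sum_{i=2}^kR(T,\bar T,\xi_i,\bar\xi_i)=0\tag{2.2}$$
for all orthonormal $\xi_2,\dots,\xi_k\perp T$. Since $1\le k-1<n-1$, a sesquilinear form on $T^\perp$ with zero trace on every $(k-1)$-plane is zero. This gives the first identity.

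The left side of (2.2) is nonpositive for every unitary $k$-frame, so its first variation vanishes. Vary the frame by $\dot T=e$ and $\dot\xi=-\langle\xi,e\rangle T$, and also with $\sqrt{-1}\,e$ in place of $e$. Writing $\ell(e)=R(T,\bar T,T,\bar e)$, we obtain
$$2\ell(e)+\sum_{i=2}^k\left(R(T,\bar e,\xi_i,\bar\xi_i)-\langle\xi_i,e\rangle\ell(\xi_i)\right)=0 .$$
By the same remark on traces,
$$R(T,\bar e,\xi,\bar\zeta)=\langle\xi,e\rangle\ell(\zeta)-\frac2{k-1}\langle\xi,\zeta\rangle\ell(e).$$
The left side is symmetric in $e$ and $\zeta$. Hence $\langle\xi,e\rangle\ell(\zeta)=\langle\xi,\zeta\rangle\ell(e)$. Since $\dim T^\perp\ge2$, we get $\ell=0$, and (a) follows.

Before proving (b) and (c) we record two inequalities. Let $e\perp T$ be a unit vector, and let $z(e)$ be the mean of $R(e,\bar e,\xi,\bar\xi)$ over unit vectors $\xi\perp T,e$. Apply the hypothesis to $v=T\cos s+e^{\sqrt{-1}\vartheta}e\sin s$ together with $k-1$ orthonormal vectors perpendicular to $T$ and $e$. Average over $\vartheta$ and over these vectors, divide by $\sin^2s$, and let $s\to0$. The result is
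$$(k-1)z(e)\le\frac{k+3}{k-1}\,\eta.\tag{2.3}$$
Next apply the hypothesis to $v=e$ and average over the $k$-planes containing $T$ and $e$. This gives
$$\mathrm{Ric}(e,\bar e)=-\frac\eta{k-1}+H(e)+(n-2)z(e)\le(n-k)z(e).\tag{2.4}$$

(b) By (2.3) and (2.4), $\mathrm{Ric}<0$ on $T^\perp$. Let $T'$ be a null vector which is not a multiple of $T$. By (a) it is an eigenvector of $\mathrm{Ric}$, so $T'\perp T$ and $H(T')>0$. On the other hand, computing $R(T,\bar T,T',\bar T')$ in two ways by (a) gives $H(T')=\eta<0$. This is a contradiction.

(c) By (2.3) and (2.4), $\mathrm{Ric}\le0$ and $H(e)\ge\mathrm{Ric}(e,\bar e)$. Write the unit vector $v$ as $\alpha T+\beta e$. Put $v'=\sqrt{-1}\,\alpha T+\beta e$ and
$$\theta=-\mathrm{Ric}(v,\bar v)=-\mathrm{Ric}(v',\bar v')=-|\beta|^2\mathrm{Ric}(e,\bar e).$$
By (a), $H(v)+H(v')=2|\beta|^4H(e)\ge-2\theta$. By (1.1), each of $H(v)$ and $H(v')$ is at most $a\theta$. Hence $|H(v)|\le(2+a)\theta$.

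Let $s_2\ge\dots\ge s_n$ be the eigenvalues of $R(v,\bar v,\cdot,\cdot)$ on $v^\perp$. Then
$$s_2+\dots+s_k\le-H(v),\qquad s_2+\dots+s_n=-\theta-H(v).$$
So $s_{k+1}+\dots+s_n\ge-\theta$, and $s_k\ge-\theta$. Therefore $s_2\le(2+a)\theta+(k-2)\theta=(k+a)\theta$. ∎

**Lemma 2.2.** *Suppose $k\ge2$ and $m\ge1$. Then at every point of $M$ there is a null vector $T$ with $H(T)=0$.*

*Proof.* Take $b=a/2$. Choose a sequence $t\to0$ along which $u_t\to u$ in $L^1$ and almost everywhere. Then $u\in W^{1,1}$ and $\rho=e^{(1+a)u}>0$ almost everywhere. By Lemma 1.3 we may also assume that $D(P_t)\to0$ almost everywhere. Thus almost every point carries a null vector. The set of null vectors is compact, so every point does.

Let $O$ be the set of points carrying a null vector with $H<0$. We will show that $O$ is empty. Suppose it is not.

By Lemma 2.1(b), the null line at a point of $O$ is unique. Null vectors at nearby points are close to this line, so $O$ is open. The line is the eigenspace of the only positive eigenvalue of $\mathrm{Ric}$. Hence $P=T\otimes\bar T$ and $\eta=H(T)$ are smooth on $O$. Moreover $P_t\to P$ almost everywhere on $O$, since $P$ is the only zero of $D$ there.

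By Lemma 1.3 and bounded convergence, the following hold on $O$ in the sense of distributions:
$$\nabla_i(\rho P^{i\bar j})=0,\qquad\nabla_i(\rho P^{i\bar j}P^{p\bar q})=0,\qquad\nabla_{\bar j}\nabla_i(\rho uP^{i\bar j})=\rho\,\mathrm{Ric}(P).\tag{2.5}$$
The first two equations give $\nabla_TP=0$. Since $P$ is Hermitian,
$$\nabla_TP=\nabla_{\bar T}P=0.\tag{2.6}$$
So the null lines are tangent to a foliation of $O$ by totally geodesic complex curves.

We now compute at a point of $O$, in a unitary frame with $e_1=T$ in which $R_{i\bar j}=\lambda_i\delta_{ij}$. Greek indices run from $2$ to $n$. Let $W^{\bar j}=\nabla_iP^{i\bar j}$, which is smooth on $O$.

Both $\rho$ and $\rho u$ are Lipschitz functions of $u\le0$, so the chain rule applies in (2.5). The first equation says that $(1+a)P^{i\bar j}u_i=-W^{\bar j}$ almost everywhere. In particular $W^{\bar j}=P^{i\bar j}W^{\bar i}$. The first and third equations then give
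$$(1+a)\rho\lambda_1=-\nabla_{\bar j}\left(\rho P^{i\bar j}W^{\bar i}\right)=-\rho\,\nabla_{\bar1}W^{\bar1}.$$
Since $a\lambda_1=-\eta$, this means that everywhere on $O$,
$$\nabla_{\bar1}W^{\bar1}=\eta-\lambda_1=\frac{n-1}{k-1}\,\eta.\tag{2.7}$$

By (2.6) and $P^2=P$, the only components of $\nabla P$ which can be nonzero are
$$S_{\alpha\gamma}=\nabla_\alpha P^{\gamma\bar1},\qquad Z_{\alpha\gamma}=\nabla_\alpha P^{1\bar\gamma}$$
and their conjugates. We claim that $Z=0$. Apply $\nabla_p$ to the identity $P^{i\bar j}\nabla_{\bar j}P^{p\bar i}=0$ and commute derivatives. This gives
$$\sum Z_{\alpha\gamma}\overline{Z_{\gamma\alpha}}+\nabla_{\bar1}W^{\bar1}+\lambda_1-\eta=0 .$$
By (2.7), the sum vanishes. Next, differentiating $R_{i\bar j}P^{p\bar j}=\lambda_1P^{p\bar i}$ gives
$$(\lambda_1-\lambda_\gamma)Z_{\alpha\gamma}=\nabla_\alpha R_{\gamma\bar1}.$$
The right side is symmetric in $\alpha$ and $\gamma$, because the Ricci form is closed. Hence
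$$0=\sum Z_{\alpha\gamma}\overline{Z_{\gamma\alpha}}=\sum\frac{|\nabla_\alpha R_{\gamma\bar1}|^2}{(\lambda_1-\lambda_\alpha)(\lambda_1-\lambda_\gamma)} .$$
The denominators are positive, so $Z=0$.

By Lemma 2.1(a), on $O$ we have
$$R_{i\bar jp\bar q}P^{i\bar j}=\frac\eta{k-1}\left(kP^{q\bar p}-\delta_{pq}\right).$$
Differentiate this in the directions $e_\alpha$ and $e_1$, and use $Z=0$ and (2.6). We get
$$\nabla_\alpha R_{1\bar11\bar\gamma}=\frac{k+1}{k-1}\,\eta\,S_{\alpha\gamma},\qquad\nabla_1R_{1\bar1\alpha\bar\gamma}=-\frac{\eta_1}{k-1}\,\delta_{\alpha\gamma}.$$
The left sides agree by the second Bianchi identity. So with $f=(-\eta)^{-1/(k+1)}$,
$$S_{\alpha\gamma}=(\log f)_1\,\delta_{\alpha\gamma},\qquad W^{\bar j}=(n-1)P^{i\bar j}(\log f)_i .$$
Finally, apply $\nabla_p$ to $P^{i\bar j}\nabla_iP^{p\bar q}=0$. Derivatives of type $(1,0)$ commute, so
$$\sum S_{\alpha\gamma}S_{\gamma\alpha}+\nabla_1W^{\bar1}=0.$$
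In terms of the covariant Hessian of $f$, this identity and (2.7) become
$$f_{11}=0,\qquad(\log f)_{1\bar1}=\frac\eta{k-1}.\tag{2.8}$$

Fix a point of $O$, and choose the phase of $T$ there so that $f_1$ is real. Let $\gamma(s)$ be the geodesic with initial velocity $T+\bar T$, and transport $T$ in parallel along it. Let $I$ be the largest interval about $0$ with $\gamma(I)\subset O$. By (2.6), $T(s)$ is null for $s\in I$. By (2.8), $\frac d{ds}f_1=f_{1\bar1}$ is real. So $f_1$ stays real, $f'=2f_1$, and
$$f''=2f_{1\bar1}=\frac{(f')^2}{2f}+\frac{2\eta f}{k-1}.$$
That is,
$$\left(\sqrt f\,\right)''=\frac\eta{k-1}\sqrt f<0\quad\text{on }I.$$

By concavity, $f$ is bounded above on bounded parts of $I$, so $\eta$ stays away from zero there. At a finite endpoint of $I$, the vector $T(s)$ would still be null with $H<0$, and $\gamma(s)$ would lie in the open set $O$. Hence $I=\mathbb R$. But no positive function on $\mathbb R$ is strictly concave. This proves that $O$ is empty.

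Consequently every null vector satisfies $\mathrm{Ric}(T,\bar T)\le0$. Since $D(P_t)\to0$, we have $\limsup\mathrm{Ric}(P_t)\le0$ almost everywhere. The last assertion of Lemma 1.3 gives $\int\rho_t\,\mathrm{Ric}(P_t)\,dV\to0$. Hence $\rho_t\,\mathrm{Ric}(P_t)\to0$ in $L^1$.

At almost every point, some limit point $P$ of $P_t$ therefore satisfies $D(P)=\mathrm{Ric}(P)=0$. A unit eigenvector of $P$ with positive eigenvalue is then null with $\mathrm{Ric}(T,\bar T)=0$, and so $H(T)=0$. By compactness such vectors exist at every point. ∎

**Lemma 2.3.** *Suppose $m\ge1$. There is a constant $b\ge0$ such that*
$$E(P):=-R(P,P)-b\,\mathrm{Ric}(P^2)\ge0$$
*at every point, for every nonnegative $P$ of trace one. If $E(P)=0$, then $H$ vanishes on the range of $P$.*

*Proof.* For $k=1$ take $b=0$, so that $E=D$.

For $k\ge2$, Lemmas 2.1(c) and 2.2 show that $\mathrm{Ric}\le0$ and that (2.1) holds everywhere. Diagonalize $P$, with eigenvalues $p_1\ge\dots\ge p_n$, and let $\theta_i=-R_{i\bar i}\ge0$. Then
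$$R(P,P)=\sum_ip_i^2R_{i\bar ii\bar i}+2\sum_{i<j}p_ip_jR_{i\bar ij\bar j}\le(2n-1)(k+a)\sum_ip_i^2\theta_i .$$
With $b=2n(k+a)$ we get $E(P)\ge\sum p_i^2\theta_i$. If $E(P)=0$, then $\mathrm{Ric}$ vanishes on the range of $P$. By (2.1), so does $H$. ∎

*Proof of Theorem 1.* A flat factor of dimension $r$ forces $\mathrm{Ric}^{n-r+1}=0$, and so $r\le m$. It is therefore enough to find a flat factor of dimension at least $m$, and we may assume $m\ge1$.

Solve (1.2) with the constant $b$ of Lemma 2.3. Then (1.5) reads
$$\Delta_t\log\Lambda\ge\Lambda\left(E(P)+|\nabla P|_P^2\right)+c\left(\frac{\sum x_i^2}{\sum x_i}-1\right).\tag{2.9}$$
At a maximum of $\Lambda$ we have $\sum x_i^2\le\sum x_i$. Hence $\sum x_i\le n$ on all of $M$.

On the simplex $\{x_i\ge0,\ \sum x_i\le n\}$ consider
$$q(x)=\frac{\sum x_i^2}{\sum x_i}-\frac1m\sum x_i,\qquad q(0)=0.$$
This function is continuous. It is nonnegative where $\sigma_{m+1}(x)=0$, since at most $m$ of the $x_i$ are nonzero there. By (1.7), $\int\sigma_{m+1}\,d\mu_t\to0$ and $\int\sigma_1\,d\mu_t\to m$. Thus $\liminf\int q\,d\mu_t\ge0$, and integrating (2.9) gives
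$$\int_M\Lambda\left(E(P)+|\nabla P|_P^2\right)d\mu_t\to0.\tag{2.10}$$

We have $|\nabla P|^2\le C(\mathrm{tr}_\omega\omega_t)\,\Lambda|\nabla P|^2_P$. The integral $\int\mathrm{tr}_\omega\omega_t\,dV$ depends only on the class of $\omega_t$, so it is bounded. By (1.8) and (2.10),
$$\int_Me^{cu_t/2}|\nabla P_t|\,dV\to0 .$$
For $L>0$ let $\chi=\max(1+u_t/L,0)$. Since $u_t$ is bounded in $W^{1,1}$,
$$\|P_t-\chi P_t\|_{L^1}\le\frac CL,\qquad\limsup_{t\to0}\|\nabla(\chi P_t)\|_{L^1}\le\frac CL,$$
with $C$ independent of $L$. By Rellich's theorem, a subsequence of $P_t$ converges in $L^1$. Its limit $P$ satisfies $\nabla P=0$ as a distribution, so $P$ is smooth and parallel.

By (1.8), (1.9) and (2.10), $\int E(P_t)e^{cu_t}dV\to0$. Along a further subsequence, $e^{cu_t}$ converges almost everywhere to a positive function. Hence $E(P)=0$.

Also $\sigma_m(P_t)\ge n^{-m}\sigma_m(x)$. By (1.7) and (1.8), $\int\sigma_m(P_t)\,dV$ stays bounded away from zero, so $P$ has rank at least $m$.

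The range of $P$ is thus a parallel complex subbundle of rank at least $m$ on which $H$ vanishes. By the de Rham decomposition, it is tangent to a flat factor of the universal cover. ∎

## §3 Proof of Theorems 2 and 3

Write $\tilde M=\mathbb C^m\times Y$ and $\omega=\omega_0+\omega_Y$. The group $\Gamma=\pi_1(M)$ preserves the two factors. Let $\Gamma_Y$ be its image in the group of holomorphic isometries of $Y$. The idea in the next lemma, of playing a normal abelian algebra of vector fields against the positivity of the canonical bundle, goes back to Nadel [Na].

**Lemma 3.1.** *The group $\Gamma_Y$ is discrete.*

*Proof.* Solve (1.2) with $b=0$ and lift $\varphi$ to $\tilde M$. The supremum of $\varphi(z+v,y)-\varphi(z,y)$ over $|v|\le1$ and $(z,y)\in\tilde M$ is attained, because $\Gamma$ is cocompact. Both terms solve (1.2), so the supremum is zero by the maximum principle. Thus $\varphi$ is a function on $Y$, and $\omega_t$ is the product of $t\omega_0$ with a metric on $Y$. That metric is invariant under the closure $G$ of $\Gamma_Y$.

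Let $\tau=t\,\mathrm{tr}_{\omega_t}\omega_Y=\sigma_1(x)-m$. By (1.7) we can fix $t$ so small that
$$\int_M\tau\,d\mu_t<1.\tag{3.1}$$

We use Auslander's theorem [Ra, Theorem 8.24]: if a discrete subgroup of a Lie group is projected to the quotient by a closed connected solvable normal subgroup, then the closure of its image has solvable identity component. We apply this to $\Gamma$ and the translations of $\mathbb C^m$. Since $U(m)$ is compact, it follows that the Lie algebra of $G$ is solvable.

Suppose this algebra is not zero. Let $X_1,\dots,X_d$ be a basis of the last nonzero term of its derived series. These are commuting real holomorphic Killing fields of $\omega_t$, and $\Gamma$ preserves their span. They are linearly independent over $\mathbb R$ at every point of a dense open set, because an effective proper action of an abelian group has trivial principal isotropy.

For a holomorphic Killing field $X$ of $\omega_t$, the form $\iota_X\mathrm{Ric}(\omega_t)$ is a constant multiple of $d(\mathrm{div}_{\omega_t}JX)$. Hence $\mathrm{Ric}(\omega_t)(X_i,X_j)=0$. By (3.1) the open set $\{\tau<1\}$ is nonempty. On it, $-\mathrm{Ric}(\omega_t)=\omega_t-t\omega$ is positive on $TY$, so the span of the $X_j$ is totally real. Therefore
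$$s=X_1^{1,0}\wedge\dots\wedge X_d^{1,0}$$
is a holomorphic multivector field which is not identically zero.

By (1.3) and the Bochner formula,
$$\Delta_t\log|s|^2_{\omega_t}\ge d-\tau\ge1-\tau$$
in the sense of distributions. Elements of $\Gamma$ multiply $s$ by constants, so the differential of $\log|s|^2_{\omega_t}$ descends to $M$. The left side therefore has integral zero over $M$ with respect to $\mu_t$. This contradicts (3.1). ∎

*Proof of Theorem 2.* By Lemma 3.1, the fibres of $M\to Y/\Gamma_Y$ are compact and the stabilizers in $\Gamma_Y$ are finite. So the kernel of $\Gamma\to\Gamma_Y$ acts cocompactly on $\mathbb C^m$. By Bieberbach's theorem its translations form a lattice $L$. The rotational parts of elements of $\Gamma$ preserve $L$, so they form a finite group. Passing to a finite cover, we may assume that $\Gamma$ acts on $\mathbb C^m$ by translations, through a homomorphism $\lambda:\Gamma\to\mathbb C^m$.

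The group $\lambda(\Gamma)$ is finitely generated and abelian, so it has a subgroup $L\oplus L'$ of finite index. After another finite cover, $\Gamma=L\times\Gamma_1$ with $\Gamma_1=\lambda^{-1}(L')$.

Suppose $g\in\Gamma_1$ fixes a point of $Y$. Then a power of $g$ lies in $L$, so $\lambda(g)=0$. Thus $g$ fixes a point of $\tilde M$, and $g=1$. Hence $B=Y/\Gamma_1$ is a compact Kähler manifold of dimension $\nu$. Our cover $M'$ is a flat principal bundle over $B$ with fibre $F=\mathbb C^m/L$, and $K_{M'}$ is the pull-back of $K_B$.

The metrics on $Y$ found in the proof of Lemma 3.1 exist for every $t>0$ and show that $K_B$ is nef. Also $c_1(K_B)^\nu>0$, by the definition of $\nu$. A nef line bundle with positive top self-intersection on a compact Kähler manifold is big [D-P]. So $B$ is Kähler and Moishezon, hence projective.

By the base point free theorem and Kawamata's theorem on exceptional loci [K], if the canonical bundle of a projective manifold is nef and big but not ample, then it has degree zero on some rational curve. Such a curve in $B$ would lift to $Y$, and so give a nonconstant map $\iota:\mathbb P^1\to M$ with $\int\iota^*\mathrm{Ric}=0$. Let $T$ be its unit tangent vector, defined away from the branch points. The Gauss equation, the Gauss-Bonnet formula and (1.1) would give
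$$4\pi\le\int_{\mathbb P^1}H(T)\,\iota^*\omega\le-a\int_{\mathbb P^1}\iota^*\mathrm{Ric}=0 .$$
Hence $K_B$ is ample. Semiampleness and Kodaira dimension are unchanged under finite unramified covers, so $K_M$ is semiample and $\kappa=\nu$.

Finally, suppose $M$ is projective. The forms $dz_1,\dots,dz_m$ descend to $M'$, so the homomorphism $F\to\mathrm{Alb}(M')$ has finite kernel. By Poincaré's reducibility theorem, there is an $F$-equivariant map from $M'$ onto a quotient of $F$ by a finite group. Let $B'$ be a component of one of its fibres. Then $F\times B'\to M'$ and $B'\to B$ are finite unramified covers, which proves the last assertion. ∎

The Corollary follows at once. If $K_M$ is not ample, then $m\ge1$. So $\pi_1(M)$ contains $L\cong\mathbb Z^{2m}$, and the Euler number of $M'$, hence that of $M$, is zero.

*Proof of Theorem 3.* By Theorem 2, $m=n-\kappa\ge1$. Lemmas 2.1(c) and 2.2 give $\mathrm{Ric}\le0$.

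Suppose $m\ge k-1$. Let $e_1,\dots,e_{k-1}$ be orthonormal vectors tangent to $\mathbb C^m$, and let $v,\xi$ be unit vectors tangent to $Y$. Apply the hypothesis to $e_1+sv$ in the $k$-plane spanned by $e_1+sv,e_2,\dots,e_{k-1},\xi$. Dividing by $s^2$ and letting $s\to0$, we get $R(v,\bar v,\xi,\bar\xi)\le0$. Since the other factor is flat, the bisectional curvature of $M$ is nonpositive. ∎
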